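\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\mm}{/\!\!/}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{A Nullstellensatz for $\E_\infty$-rings in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $\alpha$-nullstellensatzian $\E_\infty$-algebras over $\F_p$, for every prime $p$ and every uncountable regular cardinal $\alpha$. Taking homotopy groups puts them in bijection with the algebras with Dyer--Lashof operations in which every consistent system of fewer than $\alpha$ equations has a solution. For odd $p$, their homotopy rings are completed tensor products of a separably closed graded field, an exterior algebra and a truncated polynomial algebra. This sharpens Riedel's theorem on residue fields over $\F_2$ and supplies its counterpart at odd primes. The starting point is a necessary and sufficient condition for an $\E_\infty$-cofiber to be non-zero.
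\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{Overview}

Hilbert's Nullstellensatz characterizes algebraically closed fields in a way that makes sense in higher algebra. Following Burklund--Schlank--Yuan \cite{BSY}, a non-zero $\E_\infty$-ring $T$ is \emph{$\alpha$-nullstellensatzian}, for a regular cardinal $\alpha$, if every non-zero $\alpha$-compact $T$-algebra has a $T$-algebra map to $T$. Every non-zero $\E_\infty$-ring maps to such a ring \cite[Proposition A.17]{BSY}, so they serve as geometric points. In the $T(n)$-local category, the $\omega$-nullstellensatzian rings are the Lubin--Tate theories of algebraically closed fields \cite[Theorem A]{BSY}. For residue fields of rational rings see also \cite{Mat,BHR}.

The study of geometric points over $\F_p$ was begun by Riedel. He proved that every non-zero $\E_\infty$-algebra over $\F_2$ maps to a $1$-periodic, separably closed graded field \cite[Theorem A]{Rie}. For odd $p$ he found non-zero algebras with no map to a non-zero reduced ring \cite[Theorem B]{Rie}, and he showed that the nilradical of a geometric point is not even nilpotent. Burklund and Subramanian have since identified the nullstellensatzian objects of the subcategory of perfect $\F_p$-algebras as the discrete algebraically closed fields \cite{BS}. To our knowledge, the following has remained open.

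\begin{question}\label{q:main}
Which $\E_\infty$-algebras over $\F_p$ are $\alpha$-nullstellensatzian?
\end{question}

The homotopy groups of such an algebra form a \emph{DL-algebra}, that is, a graded commutative ring with Dyer--Lashof operations. Consider systems of equations built from the ring structure and these operations. Call a non-zero DL-algebra $K$ \emph{$\alpha$-closed} if every system of fewer than $\alpha$ equations over $K$ that is solvable in some non-zero DL-algebra over $K$ is solvable in $K$. Our main result answers Question~\ref{q:main} for all uncountable $\alpha$.

\begin{thmx}[Proposition~\ref{p:closed}, Theorems~\ref{t:recog}, \ref{t:lift} and \ref{t:real}]\label{t:A}
Let $p$ be any prime and $\alpha$ an uncountable regular cardinal.
\begin{enumerate}
\item An $\E_\infty$-algebra $T$ over $\F_p$ is $\alpha$-nullstellensatzian if and only if $\pi_*T$ is $\alpha$-closed.
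\item If $T$ and $T'$ are $\alpha$-nullstellensatzian, every map of DL-algebras $\pi_*T\to\pi_*T'$ is induced by a map of $\E_\infty$-algebras.
\item Every $\alpha$-closed DL-algebra is isomorphic to some $\pi_*T$.
\end{enumerate}
Hence $\pi_*$ is a bijection from equivalence classes of $\alpha$-nullstellensatzian $\E_\infty$-algebras over $\F_p$ to isomorphism classes of $\alpha$-closed DL-algebras.
\end{thmx}

Arbitrary DL-algebras need not be realizable \cite{Law}, so (3) needs a hypothesis. For $\alpha=\omega$ we prove the forward implication of (1). We do not know whether the other assertions hold in that case.

We also determine the underlying graded rings.

\begin{thmx}[Proposition~\ref{p:structure} and Lemma~\ref{l:orders}]\label{t:B}
Every non-zero $\E_\infty$-algebra over $\F_p$ maps to one, $T$, with $\pi_*T$ an $\aleph_1$-closed DL-algebra. For any such $T$ there is a separably closed, imperfect field $\kappa$ with
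\[
\pi_*T\cong\begin{cases}\kappa[u^{\pm}],\quad |u|=1, & p=2,\\[2pt]
\bigl(\kappa[u^{\pm}]\otimes\Lambda[y_j]\otimes\F_p[x_i]/(x_i^p)\bigr)^{\wedge},\quad |u|=2, & p>2.\end{cases}
\]
Here each generator $x_i$ or $y_j$ has an \emph{order} $d\geq1$ of the same parity as its degree, every order occurs, and we complete with respect to total order.
\end{thmx}

At $p=2$ this is Riedel's Theorem A, with the target field now closed under all Dyer--Lashof equations. His Theorem B concerns a class $\theta(x)$ containing two Bocksteins. It becomes the instance of Theorem~\ref{t:A} given by the consistent system $x^p=0$, $\theta(x)y=1$.

Both results rest on a criterion for when classes can be killed. Write $Q^I$ for a word in the Dyer--Lashof operations, possibly empty.

\begin{thmx}\label{t:C}
Let $A$ be an $\E_\infty$-algebra over $\F_p$ and $S\subseteq\pi_*A$. The $\E_\infty$-cofiber $A\mm S$ is non-zero if and only if the Koszul complex $A/(w_1,\dots,w_r)$ is non-zero for every finite list of classes $Q^Is$ with $s\in S$. The map $A\to A\mm S$ detects nilpotence if and only if all the $Q^Is$ are nilpotent.
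\end{thmx}

The second assertion was proved in \cite{Rie} for nilpotent classes at $p=2$, and for nilpotent $p$-th powers at odd primes.

\subsection*{Strategy and methods}

For Theorem~\ref{t:C} we use Riedel's idea of writing an $\E_\infty$-cofiber as a tensor product of $\E_0$- and $\E_1$-cofibers. We control the $\E_1$-cofibers by a vanishing line, in the manner of Devinatz--Hopkins--Smith \cite{DHS}. It follows quickly that geometric points have closed homotopy groups.

For the converse we must show that a tensor product $T_1\otimes_{T_0}T$ does not vanish at a point where algebra predicts that it should not. At $p=2$ the coefficients are fields and this is easy. At odd primes we have no flatness, and we prove instead that $\pi_*T$ is injective over enough subrings. This requires Theorem~\ref{t:B}. We filter $\pi_*T$ by the number of Bocksteins needed to turn a class into a unit. The Tate-valued Frobenius of Nikolaus--Scholze \cite{NS}, which Wilson \cite{Wil} used to study the operations at $p=2$, then gives derivations of the associated graded ring. An argument of Erman--Sam--Snowden \cite[\S2]{ESS} converts these into freeness. The outcome resembles Harper's theorem on differentiably simple rings \cite{Har}.

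Finally, we construct maps and realizations one cell at a time. The nullhomotopies that allow the construction to continue form a coset. The usual generic point argument for algebraic groups shows that this coset is defined by countably many equations, and we solve them.

\subsection*{Outline}

Section~\ref{s:cof} proves Theorem~\ref{t:C} and shows that geometric points have closed homotopy groups. Section~\ref{s:ring} proves Theorem~\ref{t:B} and the injectivity statement. Section~\ref{s:class} completes the proof of Theorem~\ref{t:A}.

\subsection*{Conventions}
\begin{enumerate}
\item A \emph{ring} is an $\E_\infty$-algebra over $\F_p$, unless we speak of graded rings. Elements and ideals of graded rings are homogeneous. For $p=2$, every class counts as even and there are no Bocksteins.
\item We write $A\{X\}$ for a free algebra and $M/(w_1,\dots,w_r)$ for an iterated cofiber of modules. By induction on $r$, the latter is non-zero if $M\neq0$ and the $w_i$ act locally nilpotently on $\pi_*M$.
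\item A non-zero graded ring is \emph{punctual} if each element is nilpotent or a unit, and a ring $A$ is punctual if $\pi_*A$ is. Localizing at a minimal prime makes any non-zero ring punctual.
\item The \emph{size} of $A$ is the cardinality of $\pi_*A$. Every algebra is built by transfinitely attaching cells $A\to A\mm f$, where $f=0$ adjoins a free generator. For uncountable regular $\alpha$, the $\alpha$-compact rings are those of size $<\alpha$, and an $\alpha$-compact algebra is a retract of one with fewer than $\alpha$ cells.
\end{enumerate}

\section{Power operations and $\E_\infty$-cofibers}\label{s:cof}

We first collect what we need about DL-algebras. We then prove Theorem~\ref{t:C} and use it to solve equations in geometric points.

\subsection{Recollections on DL-algebras}

A DL-algebra is a graded commutative $\F_p$-algebra with additive operations $\beta^\epsilon Q^s$ satisfying the instability, $p$-th power, unit, Cartan and Adem relations. We use the following facts; see \cite[III.1.1 and IX.2.1]{BMMS}, \cite{Law} and \cite[\S1.1]{BS}.
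\begin{itemize}
\item If $K=\pi_*A$, then $\pi_*A\{X\}$ is the free DL-algebra $K\{X\}$ over $K$. As a $K$-algebra it is free graded commutative (polynomial if $p=2$) on the admissible words in $X$ of large enough excess. The operations commute with suspension up to sign.
\item Pushouts of DL-algebras are tensor products. In particular $K[x^{-1}]$ is a DL-algebra, being a base change of $\pi_*(\F_p\{x\}[x^{-1}])$. The DL-ideal generated by $S$ is the ideal generated by the $Q^Is$.
\item For even $x$, the Cartan formula gives $\beta Q^s(x^p)=0$ and $Q^s(x^p)=(Q^{s/p}x)^p$, read as zero if $p\nmid s$. Thus the $Q^s$ preserve nilpotent elements.
\end{itemize}
A system of equations over $K$ is a subset of some $K\{X\}$. It is \emph{consistent} if it generates a proper DL-ideal, or equivalently if it is solvable in a non-zero DL-algebra over $K$. Consistency can be checked on finite subsystems.

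\begin{lemma}\label{l:basic}
Let $K$ be $\alpha$-closed. In (2) and (3), let $\alpha$ be uncountable.
\begin{enumerate}
\item $K$ is punctual, has no DL-ideals besides $0$ and $K$, and contains a unit $u$ of degree $2$ (degree $1$ if $p=2$). A nilpotent $x\in K$ satisfies $x^p=0$, and $x=0$ if $p=2$.
\item Given maps of DL-algebras $K\leftarrow K_0\to L$, with $K_0$ punctual, $L\ne0$ and $|K_0|,|L|<\alpha$, there is a map $L\to K$ under $K_0$.
\item Given DL-algebras $K\subseteq L\supseteq L_1$ with $L_1$ countable, there is a map $L_1\to K$ that is the identity on $K\cap L_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ lies in a proper DL-ideal, the equation $x=0$ is consistent and so holds. If $x$ is not nilpotent, $xX=1$ is solvable in $K[x^{-1}]$. Likewise $K\{X\}[X^{-1}]\ne0$ provides $u$. For nilpotent $x$, the DL-ideal generated by $x^p$, or by $x$ if $p=2$, is nil and hence proper.

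The maps sought in (2) and (3) are solutions of systems of fewer than $\alpha$ equations. These are solvable in $K\otimes_{K_0}L$ and in $L$ respectively. The tensor product is non-zero because both factors have a prime over the unique prime of $K_0$.
\end{proof}

\subsection{The Koszul criterion}

For $w\in\pi_*A$, put $C_w=A/w$ if $p$ is odd and $w$ is even. Otherwise let $C_w$ be the free $\E_1$-$A$-algebra on the $\E_0$-algebra $A\to A/w$. In that case $C_w$ has the James filtration $A=J_0\to J_1\to\cdots$, with $J_n/J_{n-1}\simeq\Sigma^{n(|w|+1)}A$. The next lemma is a form of the decompositions in \cite[\S3]{Rie}.

\begin{lemma}\label{l:decomp}
For $x\in\pi_*A$ there is a set $W$ of words in $x$ such that $A\mm x\simeq\bigotimes_{w\in W}C_w$ as $\E_0$-algebras over $A$.
\end{lemma}
\begin{proof}
By base change we may take $A=\F_p\{x\}$, graded by weight, so that $A\mm x=\F_p$. The homotopy of $\F_p\otimes_A\F_p\simeq\F_p\{\sigma x\}$ is free on certain classes $Q^I\sigma x=\pm\sigma Q^Ix$. Let $W$ consist of the corresponding $Q^Ix$. The nullhomotopies of these classes in $\F_p$ give maps $C_w\to\F_p$, which we multiply together. After applying $\F_p\otimes_A-$, the factor $C_w$ becomes the free graded commutative algebra on $\sigma w$ (polynomial if $p=2$), so the product map becomes an equivalence. This functor is conservative on modules in non-negative weights.
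\end{proof}

\begin{lemma}\label{l:vanish}
Let $y\in\pi_*A$, of odd degree if $p$ is odd, and let $j_n\colon I_n\to A$ be the fiber of $A\to J_n$ for $C_y$. For each $n\geq1$ there are words $w_1,\dots,w_r$ in $y$ and an $N$ with $j_n^{\otimes N}\otimes A/(w_1,\dots,w_r)\simeq0$.
\end{lemma}
\begin{proof}
Take $A=\F_p\{y\}$, graded by weight. Say that a class of degree $d$ and weight $m$ has \emph{reduced degree} $d-m(|y|+1)$. Then $y$ has reduced degree $-1$, and $I_n$ has cells of reduced degree $-1$ and weight at most $n$.

We use lower indices. For $p=2$, the operation $Q_i$ takes reduced degree $e$ to $2e+i$. For odd $p$, the operation $\beta^\epsilon Q_i$, with $i\in\frac12\mathbb Z$, takes it to $pe+2i(p-1)-\epsilon$. In a generator of $\pi_*A$ the indices are positive, do not increase in order of application, and drop after each Bockstein. So the generators of negative reduced degree are the $Q_1^ky$ for $p=2$, and the $Q_{1/2}^ky$ and $\beta Q_{1/2}Q_{1/2}^ky$ for odd $p$. Each has reduced degree at least $-2$, and there are finitely many of each weight.

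Let $w_1,\dots,w_r$ be the even ones of weight at most $4n$, and put $M=A/(w_1,\dots,w_r)$. They form a regular sequence. Apart from finitely many exterior classes, the remaining generators of negative reduced degree have weight greater than $4n$. Hence there is a constant $c$ such that $\pi_*(M\otimes M^\vee)$ vanishes in weight $m$ and reduced degree $<-m/2n-c$. The cells of $I_n^{\otimes N}$ have reduced degree $-N$ and weight at most $nN$. For $N>2c$, every weight-preserving map $I_n^{\otimes N}\to M\otimes M^\vee$ is therefore null.
\end{proof}

Recall that an $\E_0$-algebra $E$ over $A$ is a \emph{weak ring} if the map $E\to E\otimes E$ induced by the unit has a retraction. Weak rings are closed under tensor products, and a non-zero weak ring has non-zero unit. Each $C_w$ is a weak ring. This is clear for $\E_1$-algebras. If $p$ is odd and $w$ is even, then $\F_p\{w\}/w$ vanishes in weights $1$ and $2$, so $w$ acts as zero on it and $C_w\otimes C_w$ splits as required.

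\begin{proof}[Proof of Theorem~\ref{t:C}]
Let $S^\natural$ be the set of all $Q^Is$. These classes vanish in $A\mm S$, so the Koszul condition is necessary. Assume that it holds. The $\E_1$-algebra $E_0=\bigotimes_{w\in S^\natural}\operatorname{End}_A(A/w)$ is non-zero, since its finite stages are. Each $w\in S^\natural$ acts nilpotently on it.

Let $E$ be a non-zero weak ring on which each $w\in S^\natural$ acts nilpotently. We claim that $E\otimes C_w\neq0$ for $w\in S^\natural$. This is clear if $C_w=A/w$. Otherwise, suppose $E\otimes C_w=0$. Then the unit of $E\otimes J_n$ is null for some $n$. As $E$ is a weak ring, $E\to E\otimes J_n$ is null, so $j_n\otimes E$ is a split epimorphism. The same then holds for every $j_n^{\otimes N}\otimes E$. Lemma~\ref{l:vanish} gives $E/(w_1,\dots,w_r)=0$ for some $w_i\in S^\natural$, a contradiction.

By the claim and Lemma~\ref{l:decomp}, $E_0\otimes A\mm S$ is a filtered colimit of non-zero weak rings along unital maps. Its unit is therefore non-zero.

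A map that detects nilpotence kills only nilpotent classes. Conversely, suppose that $S^\natural$ consists of nilpotent classes. Then $A$ lies in the thick subcategory generated by any of our Koszul complexes, so the maps $j_n$ are $\otimes$-nilpotent. Thus each $C_w$ is a weak ring and a filtered colimit of $\E_0$-algebras with $\otimes$-nilpotent fibers. Such objects detect nilpotence \cite[\S4.1]{Rie}. Weak rings that detect nilpotence are closed under tensor products and filtered colimits \cite[Lemmas 4.14 and 4.25]{BSY}, so Lemma~\ref{l:decomp} concludes the proof.
\end{proof}

\subsection{Solving equations in a geometric point}

\begin{proposition}\label{p:closed}
Let $\alpha$ be any infinite regular cardinal. If $T$ is $\alpha$-nullstellensatzian, then $K=\pi_*T$ is $\alpha$-closed.
\end{proposition}
\begin{proof}
The algebras $T[x^{-1}]$ and $T\{u\}[u^{-1}]$ are compact. So $K$ is punctual with residue field of the form $\kappa[u^\pm]$. Let $S\subseteq K\{X\}$ be a consistent system of fewer than $\alpha$ equations. It suffices to show that $T\{X\}\mm S\ne0$. By Theorem~\ref{t:C}, we need $T\{X\}/(w_1,\dots,w_r)\neq0$ whenever the $w_i$ generate a proper ideal.

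Modulo nilpotents, and after rescaling by powers of $u$, the $w_i$ lie in a polynomial ring $\kappa[Y_1,\dots,Y_n]$ on finitely many even generators. A maximal ideal containing them is generated by polynomials $g_j(Y_1,\dots,Y_j)$, monic in $Y_j$. Monic lifts of the $g_j$ form a regular sequence in $K\{X\}$. Thus $T\{X\}/(g_1,\dots,g_n)$ is non-zero, and the $w_i$ act nilpotently on its homotopy.
\end{proof}

\section{The homotopy ring of a geometric point}\label{s:ring}

Throughout this section $\alpha$ is uncountable and $T$ is a ring such that $K=\pi_*T$ is $\alpha$-closed. We do not yet know that $T$ is nullstellensatzian. We determine the graded ring $K$ and deduce an injectivity property.

\subsection{The order filtration}

\begin{definition}
In any DL-algebra, let $F^d$ be the set of $x$ such that $Q^Ix$ is nilpotent for every word $I$ with fewer than $d$ Bocksteins. The \emph{order} of $x$ is the supremum of the $d$ with $x\in F^d$.
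\end{definition}

Thus $F^0$ is everything and $F^1$ is the nilradical. We have $F^dF^e\subseteq F^{d+e}$, $Q^sF^d\subseteq F^d$ and $\beta Q^sF^d\subseteq F^{d-1}$. A map of punctual DL-algebras preserves order exactly.

\begin{lemma}\label{l:complete}
The filtration of $K$ is separated and complete. A system of equations over $K$ is consistent if every finite subsystem is solvable modulo $F^N$ for every $N$.
\end{lemma}
\begin{proof}
The intersection of the $F^d$ is a proper DL-ideal, hence zero. Let $x_{d+1}\equiv x_d$ modulo $F^d$. Consider the equations $(Q^I(X-x_d))^p=0$, for all $d$ and all $I$ with fewer than $d$ Bocksteins. Any finitely many are solved by some $x_d$, and a common solution is a limit of the sequence.

If a system is inconsistent, then $1$ is a combination of finitely many words applied to its equations. Choose $N$ larger than the number of Bocksteins in these words. A solution modulo $F^N$ would make $1$ nilpotent.
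\end{proof}

For the rest of this subsection let $p$ be odd. For a ring $A$ with $L=\pi_*A$ we have
\[
\pi_*A^{hC_p}=L[[t]]\otimes\Lambda[z],\qquad \pi_*A^{tC_p}=L((t))\otimes\Lambda[z],\qquad |t|=-2,\ |z|=-1.
\]
The total power operation $P\colon\pi_nA\to\pi_{pn}A^{hC_p}$ is additive, and multiplicative up to sign. By the definition of the operations, $P(x)=a(t)+zb(t)$, where the coefficients of $a$ and $b$ are, up to units of $\F_p$, the $Q^sx$ and the $\beta Q^sx$ respectively. The Tate-valued Frobenius $\varphi\colon A\to A^{tC_p}$ is a map of $\E_\infty$-rings \cite[\S IV.1]{NS}. On $\pi_n$ it is a unit multiple of $t^{n(p-1)/2}P$, the extra factor being the Euler class that comes from the Tate diagonal of $S^n$.

The map $\varphi$ need not be $\F_p$-linear for the usual $\F_p$-structure on $A^{tC_p}$. The next lemma lets us ignore this.

\begin{lemma}\label{l:intrinsic}
The order filtration of $\pi_*A$ depends only on the underlying $\E_\infty$-ring of $A$, and not on its $\F_p$-algebra structure.
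\end{lemma}
\begin{proof}
Odd classes of $L$ lie in $F^1$. Hence $F^d[[t]]+zF^{d-1}[[t]]$ is the closure, for the skeletal topology on $\pi_*A^{hC_p}$, of the ideal generated by $F^d$ and by the products of $F^{d-1}$ with odd classes. This description does not use $t$ or $z$. The ideal it generates in $\pi_*A^{tC_p}$ is $F^d((t))+zF^{d-1}((t))$, and this contains $\varphi(F^d)$.

Read this inclusion in the coordinates supplied by a second $\F_p$-structure. It says that the second set of operations also satisfies $Q^sF^d\subseteq F^d$ and $\beta Q^sF^d\subseteq F^{d-1}$. Since $F^1$ is the nilradical, $F^d$ lies in the $d$-th step of the second filtration. The situation is symmetric.
\end{proof}

\begin{lemma}\label{l:bockstein}
If $x\in K$ has order $d\geq1$, then some $\beta Q^sx$ has order $d-1$.
\end{lemma}
\begin{proof}
Let $V$ be the $\F_p$-span of the classes $Q^c\beta Q^ex$. Apply $P$ to $P(x)=\sum a_it^i+z\sum b_it^i$, using new variables $t',z'$. The result $\Pi$ is the restriction to $C_p\times C_p$ of the total $p^2$-th power of $x$. It is therefore invariant up to sign under $(t,z)\leftrightarrow(t',z')$; this is the symmetry behind the Adem relations \cite[\S4]{May}.

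We have $P(t)=\tau:=\pm(t^p-tt'^{p-1})$, and $P(z)$ is linear in $z,z'$ over $\F_p[t,t']$. So the coefficient of $z$ in $\Pi$ lies in $V[[t,t']]$, and by symmetry so does the coefficient of $z'$. Modulo $V$, the latter is $\sum_iB_i(t')\tau^i$, where $B_i$ is the coefficient of $z'$ in $P(a_i)$. Comparing lowest powers of $t$ shows that all $B_i$ vanish modulo $V$. That is, every $\beta Q^aQ^bx$ lies in $V$.

This holds for every $x$. So a word containing a Bockstein is a combination of words with the same number of Bocksteins whose first-applied operation is some $\beta Q^s$. If all $\beta Q^sx$ lay in $F^d$, we would get $x\in F^{d+1}$.
\end{proof}

\begin{lemma}\label{l:derivation}
For every countable DL-subalgebra $K_0\subseteq K$ there is an odd derivation $\partial\colon K_0\to K$ that lowers the order of each non-zero element of $F^1$ by exactly one.
\end{lemma}
\begin{proof}
Put $K'=\pi_*T^{tC_p}$. A series in $K((t))$ is nilpotent if and only if its coefficients are, by Lemma~\ref{l:basic}(1). It follows that $K'$ is punctual.

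We claim that a series in $K((t))$ lies in $F^dK'$ if and only if its coefficients lie in $F^dK$. As $t$ is a unit, consider $a=\sum_{i\geq0}a_it^i$, and use the usual $\F_p$-structure. The operations on $\pi_*T^{hC_p}$ are continuous and are given on $\F_p[t]$ by Steenrod operations. Hence each coefficient of $Q^Ia$ is a finite combination of classes $Q^Ja_i$, where $J$ has as many Bocksteins as $I$. The constant coefficient is $Q^Ia_0$. This proves sufficiency, and shows that $a\in F^d$ implies $a_0\in F^d$. Subtracting $a_0$, dividing by $t$ and repeating proves necessity.

Let $D=\frac{\partial}{\partial z}\circ\varphi\colon K\to K'$. By the claim and Lemma~\ref{l:bockstein}, $D$ lowers positive orders by exactly one. Now give $T^{tC_p}$ the $\F_p$-structure that makes $\varphi$ linear. By Lemma~\ref{l:intrinsic} this does not change orders. Choose a countable punctual DL-subalgebra $K_1\subseteq K'$ containing $\varphi(K_0)$ and $D(K_0)$. Lemma~\ref{l:basic}(3) gives a map $\rho\colon K_1\to K$ with $\rho\varphi=\mathrm{id}$ on $K_0$. Then $\partial=\rho D$ is a derivation, and $\rho$ preserves order.
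\end{proof}

\subsection{Freeness}

\begin{proposition}\label{p:structure}
The ring $K$ contains a graded field $k=\kappa[u^\pm]$ mapping isomorphically to $K/F^1$, with $\kappa$ separably closed and imperfect. There is a set $\cG\subseteq F^1$, empty if $p=2$, such that $K$ is the completion with respect to order of
\[
k[\cG]:=k\otimes\bigotimes_{g\in\cG\text{ odd}}\Lambda[g]\otimes\bigotimes_{g\in\cG\text{ even}}\F_p[g]/(g^p).
\]
\end{proposition}
\begin{proof}
Let $\kappa$ be the residue field of $\pi_0T$. Nilpotents have vanishing $p$-th power, so the $p$-th powers in $\pi_0T$ form a copy of $\kappa^p$. Adjoining lifts of a $p$-basis gives a copy of $\kappa$.

For a separable monic $f\in\kappa[X]$, the \'etale algebra $\pi_0T[X]/f$ lifts to a $T$-algebra \cite[7.5.0.6]{HA}. So $f=0$ is consistent, and $\kappa$ is separably closed. Some $x\in\pi_0T$ has $Q^1x$ invertible, whereas $Q^1$ of a $p$-th power plus a nilpotent is nilpotent. So $\kappa$ is imperfect. This completes the case $p=2$.

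For odd $p$, let $\cG$ lift a $k$-basis of the indecomposables of $\gr K$. Then $k[\cG]\to\gr K$ is onto, and by Lemma~\ref{l:complete} it suffices to prove that it is injective. We adapt the argument of \cite[\S2.1]{ESS}. Let $\Phi\neq0$ be a homogeneous relation of least order, in variables $g_1,\dots,g_r$, where $g=g_r$ has maximal order. Write $\Phi=\sum_{j\leq e}\Phi_jg^j$, with the $\Phi_j$ free of $g$, $\Phi_e\ne0$ and $1\leq e<p$.

Apply Lemma~\ref{l:derivation} to a $K_0$ containing the $g_i$ and the coefficients of $\Phi$. We get a derivation $\partial\colon\gr K_0\to\gr K$ that lowers order by one, kills $\gr^0$, and is injective in positive orders. Choosing polynomials that represent the $\partial g_i$ gives a $k$-linear derivation $\tilde\partial\colon k[g_1,\dots,g_r]\to k[\cG]$. None of these polynomials involves $g$, for reasons of order.

Now $\tilde\partial\Phi$ is a relation of smaller order, so it is zero. Its $g^e$-coefficient gives $\tilde\partial\Phi_e=0$. By minimality $\Phi_e$ is non-zero in $\gr K$, so it has order zero, that is, $\Phi_e\in k^\times$. The $g^{e-1}$-coefficient then gives $\tilde\partial(\Phi_{e-1}+e\Phi_eg)=0$. Hence $\Phi_{e-1}+e\Phi_eg=0$ in $\gr K$, contradicting the independence of $\cG$ modulo decomposables.
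\end{proof}

We write $K=k[[\cG]]$. Units are even, so for odd $p$ the degree of an element has the parity of its order. Together with Proposition~\ref{p:closed}, the next lemma finishes the proof of Theorem~\ref{t:B}. It is not used later.

\begin{lemma}\label{l:orders}
For odd $p$, the set $\cG$ contains an element of each order $d\geq1$.
\end{lemma}
\begin{proof}
Let $|X|\equiv d$ modulo $2$. The classes $(Q^IX)^p$, with $I$ containing fewer than $d$ Bocksteins, generate a DL-ideal of $\pi_*\F_p\{X\}$. Modulo this ideal, the generators with exactly $d$ Bocksteins remain algebraically independent, since the Adem relations preserve the number of Bocksteins. As $K$ is $\aleph_1$-closed, there is an $x\in F^d$ at which these generators have algebraically independent values in $k$.

Suppose $x\equiv\sum_{j\leq r}a_jb_j$ modulo $F^{d+1}$, with $a_j,b_j$ of positive orders adding to $d$. Fix a length $n$. By the Cartan formula, those values of length $n$ and degree at most $D$ are polynomials in the values of words of length $n$ on the $a_j,b_j$, with fewer than $d$ Bocksteins and degree at most $D+O(1)$. For each placement of the Bocksteins, the admissible words not killed by instability and of degree at most $D$ number $c_nD^n+O(D^{n-1})$. Here $c_n>0$ is the volume of a simplex, and depends on neither the placement nor the class. Comparing transcendence degrees gives $\binom nd\leq2r\sum_{e<d}\binom ne$, which fails for large $n$.
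\end{proof}

\subsection{Injectivity}

\begin{definition}
A graded subring $R\subseteq K$ of size $<\alpha$ is \emph{tame} if there are a graded subfield $\ell\subseteq k$ and a subset $\cG_0\subseteq\cG$ with
\[
\ell[\cG_0]\subseteq R\subseteq\ell[[\cG_0]],
\]
and $R$ is closed under taking the coefficient of $g^j$ for $g\in\cG_0$. A map of rings $T_0\to T$ is tame if it is injective on homotopy with tame image.
\end{definition}

The map $\F_p\to T$ is tame. Every map to $T$ from a ring of size $<\alpha$ factors through a tame one. Indeed, an element of $K$ involves only countably many coefficients and generators, so we may alternately kill the kernel and adjoin the required elements, $\omega$ times. If $R$ is tame and $\ell\subseteq\ell'\subseteq k$ with $|\ell'|<\alpha$, then $\ell'\otimes_\ell R$ is again a tame subring.

\begin{proposition}\label{p:inj}
If $R\subseteq K$ is tame, then $K$ is an injective graded $R$-module.
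\end{proposition}
\begin{proof}
We check Baer's criterion. Given a linear map $f$ from an ideal of $R$ to $K$, we must solve the equations $aX=f(a)$, of which there are fewer than $\alpha$. By Lemma~\ref{l:complete} it suffices to solve finitely many of them, say $a_iX=b_i$, modulo $F^N$.

Choose a finite $\cG_1\subseteq\cG$ such that the $a_i,b_i$ lie in $\Lambda=k[\cG_1]$ modulo $F^N$. Write $K=\Lambda\otimes_kK^\flat$ with $K^\flat=k[[\cG\setminus\cG_1]]$, and let $c\mapsto\bar c$ be the projection to $\Lambda$. It suffices to solve $\bar a_iX=\bar b_i$ in $\Lambda$. This ring is self-injective, so we need only show that $\sum r_i\bar a_i=0$ implies $\sum r_i\bar b_i=0$ for $r_i\in\Lambda$. The $\bar a_i$ lie in $\ell[\cG_0\cap\cG_1]\subseteq R$, over which $\Lambda$ is free. So we may assume that the $r_i$ lie in this subring.

Expand the $a_i-\bar a_i$ in the monomial basis of $\Lambda$. The coefficients are finitely many nilpotent elements of $R\cap K^\flat$. A longest non-zero product $e$ of them, possibly empty, annihilates all of them. Then $\sum er_ia_i=0$ in $R$, and hence $e\sum r_ib_i=0$. Every $K^\flat$-coefficient of $\sum r_ib_i$ is killed by $e\neq0$, so is not a unit. This says that $\sum r_i\bar b_i=0$.
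\end{proof}

\section{Classifying geometric points}\label{s:class}

We first prove the remaining half of Theorem~\ref{t:A}(1). We then study the choice of nullhomotopy involved in attaching a cell, and use this to lift maps and realize algebras. For a map of DL-algebras $\rho$, we write
\[
\delta_\rho(a)=a\otimes1-1\otimes\rho(a),
\]
and $\delta_\rho$ for the set of all these classes. This set is closed under the operations.

\subsection{Recognizing nullstellensatzian rings}

In this subsection $\alpha$ is uncountable and $K=\pi_*T$ is $\alpha$-closed. We write $K_i=\pi_*T_i$.

\begin{proposition}\label{p:key}
Let $T_0\to T$ be tame, $T_1$ a punctual $T_0$-algebra, and $\rho\colon K_1\to K$ a map of DL-algebras under $K_0$. Then $(T_1\otimes_{T_0}T)\mm\delta_\rho\neq0$.
\end{proposition}
\begin{proof}
Write $\delta=\delta_\rho$ and fix $a_1,\dots,a_r\in K_1$. By Theorem~\ref{t:C}, it suffices to find a module over $T_1\otimes_{T_0}T$ whose Koszul complex on the $\delta(a_i)$ is non-zero. We start from $N=\Hom_{T_0}(T_1,T)$. By Proposition~\ref{p:inj}, $\pi_*N=\Hom_{K_0}(K_1,K)$.

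Let $k_0=K_0\cap k$. Among the $p$-th powers of the even $a_i$, choose a maximal family $b_1,\dots,b_n$ whose residues are algebraically independent over $k_0$. The $\rho(b_j)$ are $p$-th powers, so they lie in $k$, and they are independent over $k_0$. Let $R_j=K_0[Y_1,\dots,Y_j]$ act on $K_1$ through the $b$'s and on $K$ through the $\rho(b)$'s. The tame subring $k_0(\rho b_1,\dots,\rho b_j)\otimes_{k_0}K_0$ is a localization of $R_j$, so $K$ is injective over $R_j$. Apply $\Hom_{R_j}(-,K)$ to
\[
0\to R_j\otimes_{R_{j-1}}K_1\xrightarrow{\,Y_j-b_j\,}R_j\otimes_{R_{j-1}}K_1\to K_1\to0 .
\]
We find that $\delta(b_j)$ is surjective on $\Hom_{R_{j-1}}(K_1,K)$, with kernel $\Hom_{R_j}(K_1,K)$. Therefore $N'=N/(\delta(b_1),\dots,\delta(b_n))$ has homotopy $H=\Hom_{R_n}(K_1,K)$, up to a shift.

The graded field $\ell=k_0(Y_1,\dots,Y_n)$ acts on $H$, in the same way through $K_1$ as through $K$. For even $a_i$, both $a_i$ and $\rho(a_i)$ are integral over $\ell$, by the choice of the $b_j$. So these $\delta(a_i)$ generate a finite-dimensional commutative $\ell$-algebra of operators on $H$. There is thus a polynomial $e$ in them, with coefficients in $\ell\subseteq K$, that projects $H$ onto the summand where all of them are nilpotent. This summand contains $\rho\neq0$. The odd $\delta(a_i)$ square to zero. Hence $N'[e^{-1}]$ is non-zero and all $\delta(a_i)$ act nilpotently on its homotopy.
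\end{proof}

\begin{theorem}\label{t:recog}
The ring $T$ is $\alpha$-nullstellensatzian.
\end{theorem}
\begin{proof}
Let $C\neq0$ be a $T$-algebra with fewer than $\alpha$ cells and let $b\in\pi_*C$. We claim that $C\mm(b-x)\neq0$ for some $x\in K$. The pair $(C,b)$ is base changed from a pair $(C_0,b_0)$ of size $<\alpha$ over some tame $T_0\to T$. Let $T_1$ be a punctual localization of $C_0$. Lemma~\ref{l:basic}(2) gives $\rho\colon K_1\to K$ under $K_0$. For $x=\rho(b_0)$, the ring $C\mm(b-x)$ maps to the non-zero ring of Proposition~\ref{p:key}.

Now let $B\neq0$ be a $T$-algebra with fewer than $\alpha$ cells, built in stages $B_{\gamma+1}=B_\gamma\mm f_\gamma$. We construct successive extensions $s_\gamma\colon B_\gamma\to T$ such that $C_\gamma=B\otimes_{B_\gamma}T$ is non-zero. This condition passes to limit stages. Given $s_\gamma$, the class $s_\gamma(f_\gamma)$ dies in $C_\gamma$, so it is zero by Lemma~\ref{l:basic}(1). Hence $B_{\gamma+1}\otimes_{B_\gamma}T\simeq T\{X\}$ is free on one class. Apply the claim to the image of $X$ in $C_\gamma$, and define $s_{\gamma+1}$ by $X\mapsto x$. The last stage is a $T$-algebra map $B\to T$.
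\end{proof}

\subsection{Amalgamation}

\begin{definition}
A punctual ring $M$ is an \emph{amalgamation base} if $(T_1\otimes_MT_2)\mm S\neq0$ whenever $T_1,T_2$ are punctual $M$-algebras and $S$ generates a proper DL-ideal of $\pi_*T_1\otimes_{\pi_*M}\pi_*T_2$.
\end{definition}

\begin{lemma}\label{l:amalg}
Let $T$ be $\aleph_1$-nullstellensatzian, and take $\alpha=\aleph_1$ in the definition of tameness.
\begin{enumerate}
\item Let $T_0\to T$ be tame and $T_1$ a countable punctual $T_0$-algebra. Every map of DL-algebras $\pi_*T_1\to\pi_*T$ under $\pi_*T_0$ lifts to a map of $T_0$-algebras.
\item Every tame $T_0$ is an amalgamation base. Amalgamation bases are closed under filtered colimits. In particular, $\F_p$ and $T$ are amalgamation bases.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the $T$-algebra of Proposition~\ref{p:key} is non-zero and $\aleph_1$-compact, so it maps to $T$.

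A filtered colimit of non-zero rings is non-zero. So in the first claim of (2) we may assume that $T_1$, $T_2$ and $S$ are countable. Lemma~\ref{l:basic}(2) gives a map $K_1\otimes_{K_0}K_2\to\pi_*T$ under $K_0$ that kills $S$. Lifting its two components by (1) gives a map $T_1\otimes_{T_0}T_2\to T$ that kills $S$.

If $M$ is the filtered colimit of amalgamation bases $M_i$, lift $S$ to $K_1\otimes_{\F_p}K_2$. It generates a proper DL-ideal in each $K_1\otimes_{\pi_*M_i}K_2$, and $(T_1\otimes_MT_2)\mm S$ is the colimit of the $(T_1\otimes_{M_i}T_2)\mm S$. Finally, $T$ is a filtered colimit of tame rings.
\end{proof}

\subsection{Choosing nullhomotopies}

Fix an amalgamation base $T$, an $\aleph_1$-nullstellensatzian ring $T'$ with $K'=\pi_*T'$, and a map of DL-algebras $\iota\colon\pi_*T\to K'$. We call a pair of maps $T\leftarrow A\to T'$ \emph{compatible} if
\[
C_A=(T\otimes_AT')\mm\delta_\iota\neq0 .
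\]
This condition passes to rings mapping to $A$ and to filtered colimits in $A$. It implies that $\iota$ intertwines the two maps on homotopy, because $K'\to\pi_*C_A$ is injective by Lemma~\ref{l:basic}(1).

\begin{proposition}\label{p:cell}
Let $T\leftarrow A\to T'$ be compatible, let $f\in\pi_*A$, and let $h$ be a nullhomotopy of $f$ in $T$.
\begin{enumerate}
\item There is a nullhomotopy of $f$ in $T'$ for which the resulting maps out of $A\mm f$ are compatible.
\item There is a countable $A_0\to A$, with a lift of $f$, such that any nullhomotopy in $T'$ that gives compatible maps out of $A_0\mm f$ also gives compatible maps out of $A\mm f$.
\end{enumerate}
\end{proposition}

By compatibility, $f$ has some nullhomotopy $h'$ in $T'$. All others have the form $h'+x$ with $x\in K'$ of degree $|f|+1$. Put $d=h-h'\in\pi_*C_A$. For the choice $h'+x$ we have $C_{A\mm f}=C_A\mm(d-x)$. Let $J_A$ be the kernel of the map $K'\{X\}\to\pi_*C_A$ taking $X$ to $d$.

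\begin{lemma}\label{l:coset}
If $x\in K'$ and $g(x)$ is nilpotent for all $g\in J_A$, then $C_A\mm(d-x)\neq0$.
\end{lemma}
\begin{proof}
Let $U$ range over punctual $T'$-algebras. The \emph{type} of $y\in\pi_{|d|}U$ is the prime $\{g\in K'\{X\}: g(y)\text{ is nilpotent}\}$. Types are preserved by maps of punctual $T'$-algebras. Let $\cD$ be the set of types of the classes $c(d)$, for $T'$-algebra maps $c\colon C_A\to U$. Each member of $\cD$ contains $J_A$. Each prime minimal over $J_A$ belongs to $\cD$: localize $C_A$ at that prime, and then make it punctual.

\emph{Step 1: if $y\in\pi_*U$ has type in $\cD$, then $(C_A\otimes_{T'}U)\mm(d-y)\neq0$.} Choose $c\colon C_A\to U_1$ with $c(d)$ of the same type as $y$. Then $\pi_*U_1\otimes_{K'\{X\}}\pi_*U\neq0$. Since $T'$ is an amalgamation base, $(U_1\otimes_{T'}U)\mm(c(d)-y)\neq0$, and the ring in question maps to this one.

\emph{Step 2: if $y_1,y_2,y_3\in\pi_*U$ have types in $\cD$, then so does $y_1-y_2+y_3$.} By Step 1 we may enlarge $U$ so that $y_m=c_m(d)$ for maps $c_m\colon C_A\to U$. These restrict to $A$-algebra maps $\phi_m\colon T\to U$. All three induce the same map on homotopy, namely $\iota$ followed by $K'\to\pi_*U$, and $\phi_m(h)-h'=y_m$.

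Form $U\otimes_TU$ using $\phi_1$ and $\phi_2$. As $T$ is an amalgamation base, $(U\otimes_TU)\mm\delta_{\mathrm{id}}\ne0$. A punctual localization $U'$ of it receives two maps $i,j\colon U\to U'$ that agree on homotopy, together with a homotopy $i\phi_1\simeq j\phi_2$. Make $U'$ a $T'$-algebra through $i$. The homotopy makes $j$ a map of $A$-algebras. So $j\phi_3$ extends to a $T'$-algebra map $c\colon C_A\to U'$, and
\begin{align*}
c(d)&=j(\phi_3h-\phi_2h)+(j\phi_2h-i\phi_1h)+i(\phi_1h-h')\\
&=j(y_3-y_2)+0+i(y_1)=i(y_1-y_2+y_3).
\end{align*}

\emph{Step 3.} The residue field of $K'$ is $\kappa[u^\pm]$. After rescaling by powers of $u$, the even generators of $K'\{X\}$ identify its primes with the points of an affine space over $\kappa$ in countably many variables. Since the operations are additive, addition of classes corresponds to addition in this space.

Choose a prime $\q$ minimal over $J_A$ and contained in the type of $x$. Let $V$ be the corresponding irreducible closed subset, so that $x$ defines a $\kappa$-point of $V$. As $\kappa$ is separably closed, $V^3$ is irreducible. There are $y_1,y_2,y_3$ in some $\pi_*U$ that lie over its generic point. Indeed, let $L=\pi_*U_1$ contain a class of type $\q$, and localize $L\otimes_{K'}L\otimes_{K'}L$ at a minimal prime. By Proposition~\ref{p:closed} and Lemma~\ref{l:basic}(2), the result maps under $K'$ to the homotopy of a $\lambda$-nullstellensatzian $T'$-algebra, for $\lambda$ large.

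The image of $V^3$ under $(v_1,v_2,v_3)\mapsto v_1-v_2+v_3$ contains $V$. So the type of $y_1-y_2+y_3$ is contained in $\q$. By Step 2 it contains $J_A$, so it equals $\q$, and $V^3$ maps into $V$. The image of $\{x\}\times V^2$ therefore lies in $V$, and it contains $V$, as we see by taking $v_2=x$. Hence $x-y_1+y_2$ has type $\q\in\cD$. By Step 2, the type of
\[
x=(x-y_1+y_2)-y_2+y_1
\]
lies in $\cD$. Now apply Step 1 with $U=T'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cell}]
Modulo nilpotents, $K'\{X\}$ is a polynomial ring in countably many variables over a graded field. So countably many $g_n\in J_A$ generate $J_A$ modulo nilpotents. The system $g_n=0$ is solvable in $\pi_*C_A$, and so has a solution $x\in K'$. Lemma~\ref{l:coset} gives (1).

For (2), choose a countable $A_0$ with all $g_n\in J_{A_0}$. If $C_{A_0}\mm(d-x)\neq0$, then the $g_n(x)$ die in a non-zero $T'$-algebra, so they vanish. Apply Lemma~\ref{l:coset} again.
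\end{proof}

\begin{theorem}\label{t:lift}
The map $\iota$ is induced by a map of rings $T\to T'$.
\end{theorem}
\begin{proof}
Build $T$ from $\F_p$ by attaching cells. The pair $T\leftarrow\F_p\to T'$ is compatible because $\F_p$ is an amalgamation base. Proposition~\ref{p:cell}(1) extends a compatible pair over each cell, and compatibility passes to limit stages. We end with a map $T\to T'$ that is compatible with the identity of $T$, and so induces $\iota$.
\end{proof}

By Lemma~\ref{l:amalg}(2), this proves Theorem~\ref{t:A}(2).

\subsection{Realization}

Let $K$ be an $\aleph_1$-closed DL-algebra. Choose a $\lambda$-nullstellensatzian ring $\Omega$ with $\lambda>|K|$. By Proposition~\ref{p:closed} and Lemma~\ref{l:basic}, we may regard $K$ as a subalgebra of $\pi_*\Omega$.

For $\psi,\psi'\colon A\to\Omega$, write $\psi\approx\psi'$ if they are compatible for $\iota=\mathrm{id}$. This is an equivalence relation. Transitivity holds because $\Omega$ is an amalgamation base, so that the tensor product of two non-zero $\Omega$-algebras is non-zero. If $\psi\approx\psi'$, the two maps agree on homotopy. The converse holds when $A$ is an amalgamation base.

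\begin{definition}
Let $A$ be countable. A \emph{model} of $\psi\colon A\to\Omega$ consists of a countable amalgamation base $M$ and maps $A\to M\xrightarrow{\chi}\Omega$, such that $\pi_*\chi$ is injective with image in $K$ and $\chi|_A\approx\psi$. For arbitrary $A$, we call $\psi$ \emph{$K$-rational} if its restriction to every countable ring mapping to $A$ has a model.
\end{definition}

A $K$-rational map sends $\pi_*A$ into $K$.

\begin{lemma}\label{l:models}
\begin{enumerate}
\item The map $\F_p\{X_a:a\in K\}\to\Omega$ with $X_a\mapsto a$ is $K$-rational.
\item Let $A\to B$ be a map of countable rings, let $\psi\colon B\to\Omega$ have a model, and let $(M,\chi)$ be a model of $\psi|_A$. Then there are a model $(M_1,\chi_1)$ of $\psi$ and a map $M\to M_1$ under $A$ with $\chi_1|_M\approx\chi$.
\item The colimit of a well-ordered chain of $K$-rational maps is $K$-rational.
\item If $\psi\colon A\to\Omega$ is $K$-rational and $\psi(f)=0$, then $\psi$ has a $K$-rational extension to $A\mm f$.
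\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a construction. Let $\Omega'$ be $\aleph_1$-nullstellensatzian with $K\subseteq\pi_*\Omega'$, and let $B\to\Omega'$ have countable source. Factor it through a countable tame $M\to\Omega'$. Lemma~\ref{l:basic}(3) gives $\rho\colon\pi_*M\to K$ fixing $K\cap\pi_*M$. It is injective, since every non-zero class of $\pi_*M$ is taken to a unit by some word. By Lemma~\ref{l:amalg}(1), applied over $\F_p$, it lifts to $\chi\colon M\to\Omega$.

(1) Apply the construction with $\Omega'=\Omega$ and $B$ free on countably many $X_a$. Then $\chi|_B$ sends $X_a$ to $a$, so it is homotopic to the given map.

(2) Let $(M',\chi')$ be a model of $\psi$. Since $\chi|_A\approx\chi'|_A$, the corresponding ring $(\Omega\otimes_A\Omega)\mm\delta_{\mathrm{id}}$ maps to some $\aleph_1$-nullstellensatzian $\Omega'$. Apply the construction to $M\otimes_AM'\to\Omega'$, obtaining $(M_1,\chi_1)$. On homotopy, $\chi_1$ restricts to $\chi$ and to $\chi'$. As $M$ and $M'$ are amalgamation bases, $\chi_1|_M\approx\chi$ and $\chi_1|_{M'}\approx\chi'$. The latter gives $\chi_1|_B\approx\psi$.

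(3) A map from a countable ring to the colimit factors through the colimit of a sequence of countable rings $B_n$, each mapping to a stage of the chain. By (2), choose models $(M_n,\chi_n)$ of the $B_n$ that form a sequence under the $B_n$. Their colimit $M$ is a countable amalgamation base, and the $\pi_*\chi_n$ define an injection $\pi_*M\to K$. Lift it to $\chi\colon M\to\Omega$. Then $\chi|_{M_n}\approx\chi_n$ for every $n$, so $(M,\chi)$ is a model for the colimit of the $B_n$.

(4) Write $(\psi,h)$ for the extension defined by a nullhomotopy $h$. Whether $(\psi,h)\approx(\psi,h_1)$ depends only on $h-h_1$, because the classes $\delta_{\mathrm{id}}$ vanish in $C_A$. So by Proposition~\ref{p:cell}(2) there is a countable $A_0\to A$, with a lift of $f$, such that for all $h$ and $h_1$
\begin{equation}\label{e:detect}
(\psi,h)\approx(\psi,h_1)\text{ on }A_0\mm f\quad\Longrightarrow\quad(\psi,h)\approx(\psi,h_1)\text{ on }A\mm f .
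\end{equation}
Let $(M,\chi)$ be a model of $\psi|_{A_0}$. As $\pi_*\chi$ is injective, $A_0\to M$ extends over $A_0\mm f$. Fix such an extension. By Proposition~\ref{p:cell}(1), choose $h$ with $(\psi,h)\approx\chi$ on $A_0\mm f$.

To see that $(\psi,h)$ is $K$-rational, it suffices to find a model on $A_1\mm f$ for each factorization $A_0\to A_1\to A$ with $A_1$ countable. Part (2) gives a model $(M_1,\chi_1)$ of $\psi|_{A_1}$ under $M$, and hence a map $A_1\mm f\to M_1$. By Proposition~\ref{p:cell}(1), choose $h_1$ with $(\psi,h_1)\approx\chi_1$ on $A_1\mm f$. On $A_0\mm f$ we have
\[
(\psi,h)\approx\chi\approx\chi_1\approx(\psi,h_1).
\]
By \eqref{e:detect} it follows that $(\psi,h)\approx(\psi,h_1)\approx\chi_1$ on $A_1\mm f$, as required.
\end{proof}

\begin{theorem}\label{t:real}
There is a ring $T$ with $\pi_*T\cong K$ as DL-algebras.
\end{theorem}
\begin{proof}
Start with the map $A^0\to\Omega$ of Lemma~\ref{l:models}(1). Given a $K$-rational map $A^n\to\Omega$, use parts (3) and (4) to kill, one at a time, all classes in the kernel of $\pi_*A^n\to\pi_*\Omega$. This gives a $K$-rational map $A^{n+1}\to\Omega$. The colimit $T$ of the $A^n$ maps to $\Omega$, injectively on homotopy and with image exactly $K$.
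\end{proof}

If $K$ is $\alpha$-closed, then $T$ is $\alpha$-nullstellensatzian by Theorem~\ref{t:recog}. By Theorem~\ref{t:lift} it is unique up to equivalence. This completes the proof of Theorem~\ref{t:A}.

\end{document}
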